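\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assertion}{Assertion}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The dimension and Bose distance of BCH codes with arbitrary designed distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
BCH codes are among the most studied cyclic codes, but outside the narrow-sense primitive case their dimensions have been found only for restricted designed distances. Let $\C_{(q,n,\delta,b)}$ be the $q$-ary BCH code of length $n$ and designed distance $\delta$ whose consecutive zeros start at the exponent $b$. For $b=1$ and $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, Zheng, Sze and Huang obtained the dimension and Bose distance for $\delta$ up to about $q^{2m/3}/\lambda$. We prove a formula for the dimension of $\C_{(q,n,\delta,b)}$ that holds for every $\delta$, every $b$ and every length $n=(q^m\pm1)/\lambda$, with no condition on the divisor $\lambda$. It yields the dimension and the Bose distance in time polynomial in $\lambda$, $m$ and $\log q$. For narrow-sense codes of length $(q^m-1)/\lambda$ with $\lambda\mid q-1$, we also give the Bose distance explicitly for all $\delta<(q-\lambda)q^{m-1}/\lambda$.
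\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{ix} a prime power $q$ and an integer $n\ge2$ coprime to $q$, and write $\F_q$ for the field with $q$ elements. A \emph{cyclic code} of length $n$ over $\F_q$ is an ideal of $\F_q[x]/(x^n-1)$. It is generated by a unique monic divisor $g(x)$ of $x^n-1$, and its dimension is $n-\deg g$. Choose a primitive $n$-th root of unity $\beta$ in an extension of $\F_q$, and let $m_i(x)$ be the minimal polynomial of $\beta^i$ over $\F_q$. For integers $b$ and $2\le\delta\le n$, the \emph{BCH code} $\C_{(q,n,\delta,b)}$ of \emph{designed distance} $\delta$ is the cyclic code generated by
\[
\operatorname{lcm}\bigl(m_b(x),m_{b+1}(x),\ldots,m_{b+\delta-2}(x)\bigr).
\]
The code is \emph{primitive} if $n=q^m-1$ and \emph{antiprimitive} if $n=q^m+1$. It is \emph{narrow-sense} if $b=1$, and we then write $\C_{(q,n,\delta)}$. Its \emph{Bose distance} $d_B$ is the largest $\delta'\le n$ with $\C_{(q,n,\delta',b)}=\C_{(q,n,\delta,b)}$.

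These codes go back to Hocquenghem \cite{H}, Bose and Ray-Chaudhuri \cite{BR}, and Gorenstein and Zierler \cite{GZ}. The Bose distance is a lower bound for the minimum distance, although the difference can be arbitrarily large \cite{ZYZYX}. Finding the dimension and the Bose distance is a long-standing problem, surveyed in \cite{DL}. Table~\ref{tab:known} lists the results closest to ours.

The narrow-sense primitive codes are the best understood. Mann \cite{Mann} found their dimension for $\delta=q^t$, and Berlekamp \cite{Ber} obtained it for every $\delta$ from a linear recurrence. Essentially the same counting problem appears in the ranking of necklaces \cite{KRR,KKS}. Closed formulas were given by Liu, Ding and Li \cite{LDL} for $\delta\le q^{\lceil m/2\rceil+1}$. Zheng, Sze and Huang \cite{ZSH1} reached $\delta\le q^{\lfloor(2m-1)/3\rfloor+1}$. They also found the Bose distance in this range and treated certain codes with $b\ne1$ that coincide with narrow-sense codes. Further special designed distances are handled in \cite{ZZWY,Zheng}.

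Much less is known for other $b$ and other lengths. Some primitive codes with $b\neq1$ are treated in \cite{LDL,LLDL}. For $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, the results of \cite{LDXG,ZSK} were followed by \cite{ZSH2}, which covers $\delta$ up to about $q^{2m/3}/\lambda$. For antiprimitive codes, the known results concern designed distances that are at most about $q^{(m+3)/2}$ or close to the largest coset leaders; see \cite{Wang} and its references. These papers describe the coset leaders in an interval, and the description becomes more complicated as the interval grows.

In this paper we remove the restrictions on $\delta$, on $b$ and on $\lambda$. Theorems~\ref{thm:minus} and~\ref{thm:plus} give the dimension of every BCH code of length $(q^m-1)/\lambda$ and $(q^m+1)/\lambda$, respectively. For a primitive code with arbitrary $b$ and $\delta$, the answer has the form
\[
\dim\C_{(q,n,\delta,b)}=n+\kappa-P_m,\qquad P_j=jf_j-\sum_{i=1}^{j-1}f_iP_{j-i},
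\]
where the integers $\kappa,f_1,\ldots,f_m$ are read off from the two numbers $b-1$ and $b+\delta-1$. In the narrow-sense case with $\lambda\mid q-1$ the formula becomes an alternating sum. On the ranges of \cite{ZSH1,ZSH2}, apart from their last point, this sum has at most two terms. The case $n=q^m-1$, $b=1$ is another form of Berlekamp's enumeration, and we claim no novelty for it. To our knowledge, no formula valid for all $\delta$ was available for arbitrary $b$, for general $\lambda>1$, or for antiprimitive codes.

The dimension formula determines the Bose distance of every BCH code by bisection (Theorem~\ref{thm:poly}). For narrow-sense codes with $\lambda\mid q-1$, Theorem~\ref{thm:bose} gives it directly from the digits of $\lambda\delta$ whenever $\lambda\delta<(q-\lambda)q^{m-1}$.

Our proof of the dimension formula makes no use of coset leaders. We regard the dimension as the number of periodic points of multiplication by $q$ whose orbits avoid an interval. The idea of counting periodic points by following only the orbits of a few boundary points belongs to the kneading theory of Milnor and Thurston \cite{MT}. It has been developed with weights \cite{BaRu}, for maps with holes \cite{RS}, and in homological form \cite{AHS}. We prove a discrete version from first principles, using the Hopf trace formula for a cycle and inclusion--exclusion. This version accounts exactly for the end points, the divisor $\lambda$ and the sign in $q^m\pm1$.

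\begin{table}[h]
\centering
\caption{Results on the dimension of $\C_{(q,n,\delta,b)}$}\label{tab:known}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $b$ & $\delta$ & Reference\\ \hline
$q^m-1$ & $1$ & $\delta=q^t$ & \cite{Mann}\\ \hline
$q^m-1$ & $1$ & all, by a recurrence & \cite{Ber}\\ \hline
$q^m-1$ & $1$ & $\delta\le q^{\lceil m/2\rceil+1}$ & \cite{LDL}\\ \hline
$q^m-1$ & special values & special values & \cite{LDL,LLDL}\\ \hline
$q^m-1$ & $1$ and some others & $\delta\le q^{\lfloor(2m-1)/3\rfloor+1}$ & \cite{ZSH1}\\ \hline
$(q^m-1)/\lambda$, $\lambda\mid q-1$ & $1$ & $\delta\le(q^{\lceil(m+1)/2\rceil}-1)/\lambda+1$ & \cite{ZSK}\\ \hline
$(q^m-1)/\lambda$, $\lambda\mid q-1$ & $1$ and some others & $\delta\le(q^{\lfloor(2m-1)/3\rfloor+1}-1)/\lambda+1$ & \cite{ZSH2}\\ \hline
$q^m+1$ & $0,1$ & small, or near the largest coset leaders & \cite{LDL,Wang}\\ \hline
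$(q^m\pm1)/\lambda$, any $\lambda$ & all & all & this paper\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:count} proves the counting formula for cyclotomic cosets. Sections~\ref{sec:minus} and~\ref{sec:plus} deduce the dimension for the two types of length. The Bose distance is the subject of Section~\ref{sec:bose}. Section~\ref{sec:ex} illustrates the results on a family of reversible codes, and Section~\ref{sec:end} sums up.

\section{Preliminaries}\label{sec:pre}
We fix $m\ge1$ and $\varepsilon\in\{1,-1\}$ with $q^m\equiv\varepsilon\pmod n$, and put
\[
N=q^m-\varepsilon=\lambda n.
\]
Every length admits such a choice with $\varepsilon=1$. We write $[x,y]$ for the set of integers from $x$ to $y$. The symbol $\one[\,\cdot\,]$ is $1$ if the enclosed conditions hold and $0$ otherwise. In a sum over $i_1+\cdots+i_l=m$, all $i_j$ are positive integers.

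The \emph{$q$-cyclotomic coset} of $a$ modulo $n$ is $C_a=\{aq^i\bmod n:i\ge0\}$, and its least element is its \emph{coset leader}. For $\Omega\subseteq\Z$ let
\[
K(\Omega)=\bigl|\{a\in[0,n-1]:C_a\subseteq\Omega\}\bigr|.
\]
Put $I=[b,b+\delta-2]$. The generator polynomial of $\C_{(q,n,\delta,b)}$ vanishes at $\beta^a$ exactly when $C_a$ meets $I+n\Z$. Modulo $n$, every coset is stable under multiplication by $\varepsilon$. Hence
\begin{equation}\label{eq:dimK}
\dim\C_{(q,n,\delta,b)}=K(\Omega)\quad\text{for}\quad\Omega=\Z\setminus\bigl((I\cup\varepsilon I)+n\Z\bigr).
\end{equation}
The same description of the zeros shows that $d_B(\C_{(q,n,\delta)})$ is the least coset leader in $[\delta,n-1]$, or $n$ if there is none.

Words over $[0,q-1]$ are compared lexicographically. We write $|X|$ for the length of a word $X$, and $X^\infty=XXX\cdots$. A word is a \emph{necklace} if none of its rotations is smaller, and a \emph{Lyndon word} if all its nontrivial rotations are larger. For $a\in[0,q^m-1]$ let $V(a)$ be the word of the $m$ base-$q$ digits of $a$, most significant first. Multiplication by $q$ modulo $q^m-1$ rotates this word. So, when $\varepsilon=1$, an integer $a\in[0,n-1]$ is a coset leader modulo $n$ if and only if $V(\lambda a)$ is a necklace. The following standard result is needed only in Section~\ref{sec:bose}.

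\begin{lemma}[\cite{Duval}, {\cite[Theorem 2.1]{CRSSM}}]\label{lem:words}
Let $L$ be a Lyndon word and let $X$ be a prefix of $L^\infty$ with $|X|\ge|L|$.
\begin{itemize}
\item[(i)] $X$ is a necklace if and only if $|L|$ divides $|X|$.
\item[(ii)] If $|X|>|L|$, then every word obtained by increasing the last digit of $X$ is a Lyndon word.
\end{itemize}
\end{lemma}

\section{A counting formula for $q$-cyclotomic cosets}\label{sec:count}
In this section $\Omega$ is any set with $\varnothing\ne\Omega\subsetneq\Z$ and $\Omega+n=\Omega=\varepsilon\Omega$. A \emph{gap} is an open real interval $G=(v,u)$, where $v$ and $u$ are consecutive elements of $\Omega$ and $u-v\ge2$. We call $v$ a \emph{left end} and $u$ a \emph{right end}. Let $H_1,\ldots,H_s$ represent the gaps up to translation by multiples of $n$.

Define $\phi,\psi:\Omega\to\Omega$ by multiplying by $q$ and rounding into $\Omega$:
\[
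\phi(x)=\min\{y\in\Omega:y\ge qx\},\qquad\psi(x)=\max\{y\in\Omega:y\le qx\}.
\]
For a gap $G=(v,u)$ put $G^{[i]}=(\psi^i(v),\phi^i(u))$, where the exponents denote iteration. This interval contains $q^iG$. Two facts are immediate from the definitions.

\begin{observation}\label{ob:shift}
We have $\phi(x+n)=\phi(x)+qn$ and $\psi(x+n)=\psi(x)+qn$, and hence $(G+n)^{[i]}=G^{[i]}+q^in$. If $\varepsilon=-1$, then $\psi(-x)=-\phi(x)$, and hence $(-G)^{[i]}=-G^{[i]}$.
\end{observation}

\begin{observation}\label{ob:round}
If $qx\in\Omega$, then $\phi(x)=\psi(x)=qx$. Otherwise $(\psi(x),\phi(x))$ is the gap that contains $qx$.
\end{observation}

Let $W(i_1,\ldots,i_l)$ be the number of sequences of gaps $(G_0,\ldots,G_l)$ with $G_0\in\{H_1,\ldots,H_s\}$ such that
\begin{equation}\label{eq:chain}
G_j\subseteq G_{j-1}^{[i_j]}\quad(1\le j\le l),\qquad G_l=\varepsilon G_0+cN\ \text{ for some }c\in\Z.
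\end{equation}
If $\varepsilon=-1$, put $\kappa=0$. If $\varepsilon=1$, put $\kappa=\kappa_\phi+\kappa_\psi$. Here $\kappa_\phi$ is the number of $x\in\Omega\cap[0,n-1]$ such that $\phi^m(x)\equiv x\pmod N$ and the orbit $x,\phi(x),\phi^2(x),\ldots$ contains a right end. The number $\kappa_\psi$ is defined in the same way with $\psi$ and left ends. By Observation~\ref{ob:shift}, these conditions depend only on $x$ modulo $n$.

\begin{theorem}\label{thm:main}
With this notation,
\begin{equation}\label{eq:main}
K(\Omega)=n+\kappa+\sum_{l=1}^m(-1)^l\sum_{i_1+\cdots+i_l=m}i_l\,W(i_1,\ldots,i_l).
\end{equation}
\end{theorem}

The proof uses some linear maps, which we now construct. For $x\in\Omega$ put $x^\pm=x\pm\frac13$, and call these real numbers \emph{vertices}. An \emph{edge} is a segment between two consecutive vertices. There are three kinds:
\begin{itemize}
\item the \emph{point edge} $T_x$ from $x^-$ to $x^+$, for $x\in\Omega$;
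\item the \emph{unit edge} $U_x$ from $x^+$ to $(x+1)^-$, when $x,x+1\in\Omega$;
\item the \emph{gap edge} from $v^+$ to $u^-$, for a gap $(v,u)$.
\end{itemize}
Let $\mathcal E$ be the $\mathbb Q$-vector space whose basis is the set of edges modulo translation by $N\Z$. For vertices $\xi\le\eta$, let $\langle\xi,\eta\rangle\in\mathcal E$ be the sum of all edges between $\xi$ and $\eta$, and put $\langle\eta,\xi\rangle=-\langle\xi,\eta\rangle$. Then $\langle\xi,\eta\rangle+\langle\eta,\zeta\rangle=\langle\xi,\zeta\rangle$ for any three vertices.

A map $\theta$ from vertices to vertices has \emph{degree} $d\in\Z$ if $\theta(\xi+N)=\theta(\xi)+dN$ for all $\xi$. It induces a linear map $\theta_*$ on $\mathcal E$, which sends the edge with ends $\xi<\eta$ to $\langle\theta\xi,\theta\eta\rangle$. By additivity,
\begin{equation}\label{eq:push}
\theta_*\langle\xi,\eta\rangle=\langle\theta\xi,\theta\eta\rangle\quad\text{for all vertices }\xi,\eta.
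\end{equation}
In particular $(\theta\theta')_*=\theta_*\theta'_*$. We apply this to the map of degree $q$ given by
\[
F(x^-)=\phi(x)^-,\qquad F(x^+)=\psi(x)^+,
\]
and put $A=F_*$. Let $\Pi$ be the projection that fixes the gap edges and sends the other edges to $0$, and put $B=A-\Pi A$. Let $R$ be the permutation of the basis that sends each edge to its image under $\xi\mapsto\varepsilon\xi$. The vertex map $\xi\mapsto\varepsilon\xi$ induces $\varepsilon R$, and it commutes with $F$ by Observation~\ref{ob:shift}. Thus $R$ commutes with $A$. It also commutes with $\Pi$, since it preserves the three kinds of edges.

Finally, let $\Phi$ be the number of vertices $\xi$ modulo $N$ with $\varepsilon F^m(\xi)\equiv\xi\pmod N$. If $\varepsilon=-1$, then $\varepsilon F^m$ exchanges the two types $x^+$ and $x^-$ of vertices, so $\Phi=0$. Theorem~\ref{thm:main} rests on three trace computations, which are carried out in Appendices~\ref{app:1}--\ref{app:3}.

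\begin{assertion}\label{as:1}
$\tr(RA^m)=N+\Phi$.
\end{assertion}

\begin{assertion}\label{as:2}
$\tr(RB^m)=\lambda K(\Omega)+\Phi-\lambda\kappa$.
\end{assertion}

\begin{assertion}\label{as:3}
$\displaystyle\tr(RB^m)-\tr(RA^m)=\lambda\sum_{l=1}^m(-1)^l\sum_{i_1+\cdots+i_l=m}i_l\,W(i_1,\ldots,i_l)$.
\end{assertion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Assertions~\ref{as:1} and~\ref{as:2}, the left side in Assertion~\ref{as:3} equals $\lambda(K(\Omega)-\kappa-n)$. Dividing by $\lambda$ gives \eqref{eq:main}.
\end{proof}

The sum in \eqref{eq:main} can be evaluated by a short recurrence. Let $\mathcal R=\mathbb Q[z]/(z^\lambda-1)$. For $f\in\mathcal R$ and $e\in\Z$, let $[f]_e$ be the coefficient of $z^{e\bmod\lambda}$ in $f$. Given square matrices $f_1,f_2,\ldots$ of one size over $\mathcal R$, define
\begin{equation}\label{eq:rec}
P_j(z)=jf_j(z)-\sum_{i=1}^{j-1}f_i\bigl(z^{q^{j-i}}\bigr)P_{j-i}(z)\qquad(j\ge1).
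\end{equation}
We write $P_j\{f\}$ when the sequence needs to be shown. Induction on $j$, with $i_1$ as the index $i$ in \eqref{eq:rec}, gives
\begin{equation}\label{eq:expand}
P_j(z)=\sum_{l=1}^j(-1)^{l-1}\sum_{i_1+\cdots+i_l=j}i_l\,
f_{i_1}\bigl(z^{q^{i_2+\cdots+i_l}}\bigr)f_{i_2}\bigl(z^{q^{i_3+\cdots+i_l}}\bigr)\cdots f_{i_l}(z).
\end{equation}

\begin{remark}\label{rem:log}
Suppose that the $f_i$ are scalars and $\lambda\mid q-1$, so that $z^q=z$. Put $M(t)=1+\sum_{i\ge1}f_it^i$. Then \eqref{eq:rec} says that $M(t)\sum_jP_jt^j=tM'(t)$. Hence $P_m$ is $m$ times the coefficient of $t^m$ in the formal series $\log M(t)$.
\end{remark}

\begin{corollary}\label{cor:matrix}
Let $f_i$ be the $s\times s$ matrix whose $(\rho,\tau)$ entry is the sum of $z^e$ over all $e\in\Z$ with $H_\tau+en\subseteq H_\rho^{[i]}$. Write $\varepsilon H_\rho=H_{\rho^*}+e(\rho)n$. Then
\[
K(\Omega)=n+\kappa-\sum_{\rho=1}^s\bigl[(P_m)_{\rho\rho^*}\bigr]_{e(\rho)}.
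\]
\end{corollary}

\begin{proof}
Write the gaps in \eqref{eq:chain} as $G_j=H_{\rho_j}+k_jn$ with $k_0=0$, and put $e_j=k_j-q^{i_j}k_{j-1}$. By Observation~\ref{ob:shift}, the $j$-th inclusion in \eqref{eq:chain} is equivalent to $H_{\rho_j}+e_jn\subseteq H_{\rho_{j-1}}^{[i_j]}$. The last condition in \eqref{eq:chain} says that $\rho_l=\rho_0^*$ and
\[
k_l=\sum_{j=1}^le_jq^{i_{j+1}+\cdots+i_l}\equiv e(\rho_0)\pmod\lambda.
\]
So the number of sequences with $G_0=H_\rho$ is the coefficient of $z^{e(\rho)}$ in the $(\rho,\rho^*)$ entry of the matrix product in \eqref{eq:expand}. Now compare \eqref{eq:main} with \eqref{eq:expand}.
\end{proof}

When there is only one gap modulo $n$, all the data are explicit. For integers $v,u$ with $2\le u-v\le n$, let $p$ and $r$ be the least positive integers such that
\begin{equation}\label{eq:pr}
q^pu\in[v+1,u]+n\Z,\qquad q^rv\in[v,u-1]+n\Z.
\end{equation}
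Both are at most the order of $q$ modulo $n$. Define
\begin{align}
a_i&=\left\lfloor\frac{q^iu-v-1}{n}\right\rfloor\quad(0\le i\le p),&a_{i+p}&=q^ia_p+a_i\quad(i\ge1),\label{eq:a}\\
c_i&=\left\lceil\frac{q^iv-u+1}{n}\right\rceil\quad(0\le i\le r),&c_{i+r}&=q^ic_r+c_i\quad(i\ge1),\label{eq:c}
\end{align}
and, with the convention that an empty sum is $0$,
\begin{equation}\label{eq:f}
f_i(z)=\sum_{e=c_i}^{a_i}z^e.
\end{equation}
We call $p,r,a_i,c_i,f_i$ the \emph{data of} $(v,u)$. Note that $a_0=c_0=0$.

\begin{lemma}\label{lem:one}
Suppose that $s=1$ and $H_1=(v,u)$. Then the $f_i$ of Corollary~\ref{cor:matrix} are given by \eqref{eq:f}. If $\varepsilon=1$, then
\[
\kappa=p\,\one[\,p\mid m,\ \lambda\mid a_m\,]+r\,\one[\,r\mid m,\ \lambda\mid c_m\,].
\]
\end{lemma}

\begin{proof}
Here $\Omega=[u,v+n]+n\Z$. For $0<i<p$, the integer $q^iu$ lies in $\Omega$ and is not congruent to $u$ modulo $n$. Thus $\phi^i(u)=q^iu$ for $0\le i<p$. Moreover $q^pu\in[v+1,u]+a_pn$, so $\phi^p(u)=u+a_pn$. Observation~\ref{ob:shift} now gives $\phi^{i+p}(u)=\phi^i(u)+q^ia_pn$. In the same way, $\psi^i(v)=q^iv$ for $0\le i<r$, and $\psi^{i+r}(v)=\psi^i(v)+q^ic_rn$. With \eqref{eq:a} and \eqref{eq:c} we obtain
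\[
\phi^i(u)\in[u,v+n]+a_in,\qquad\psi^i(v)\in[u-n,v]+c_in\qquad(i\ge0).
\]
The inclusion $H_1+en\subseteq H_1^{[i]}$ means that $\psi^i(v)\le v+en$ and $u+en\le\phi^i(u)$. It therefore holds exactly when $c_i\le e\le a_i$.

Let $\varepsilon=1$. Modulo $n$, the only right end is $u$, and its $\phi$-orbit is a cycle of length $p$. A point counted by $\kappa_\phi$ is periodic modulo $n$ and its orbit meets this cycle, so it lies on the cycle. The congruence $\phi^m(x)\equiv x\pmod N$ passes from $x$ to $\phi(x)$, so it holds at all $p$ points of the cycle or at none. At $x=u$ it forces $p\mid m$. When $p\mid m$ we have $\phi^m(u)=u+a_mn$, and the congruence is equivalent to $\lambda\mid a_m$. This determines $\kappa_\phi$. The same argument with $\psi$ and $v$ determines $\kappa_\psi$.
\end{proof}

\section{The dimension of $\C_{(q,n,\delta,b)}$ for $n=(q^m-1)/\lambda$}\label{sec:minus}

\begin{theorem}\label{thm:minus}
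Let $n=(q^m-1)/\lambda$, where $\lambda$ is any divisor of $q^m-1$. Let $b\in\Z$ and $2\le\delta\le n$. Take the data \eqref{eq:pr}--\eqref{eq:f} of $(v,u)=(b-1,b+\delta-1)$, and define $P_m$ by \eqref{eq:rec}. Then
\[
\dim\C_{(q,n,\delta,b)}=n+p\,\one[\,p\mid m,\ \lambda\mid a_m\,]+r\,\one[\,r\mid m,\ \lambda\mid c_m\,]-[P_m]_0.
\]
\end{theorem}

\begin{proof}
Take $\varepsilon=1$. The gaps of the set $\Omega$ in \eqref{eq:dimK} are the translates of $(v,u)$ by $n\Z$. Apply Corollary~\ref{cor:matrix} with $s=1$ and $e(1)=0$, together with Lemma~\ref{lem:one}.
\end{proof}

For $\lambda=1$, expanding the logarithm in Remark~\ref{rem:log} gives the dimension of every primitive BCH code.

\begin{corollary}\label{cor:prim}
For $n=q^m-1$, $b\in\Z$ and $2\le\delta\le n$,
\[
\dim\C_{(q,n,\delta,b)}=n+p\,\one[p\mid m]+r\,\one[r\mid m]
+m\sum_{l=1}^m\frac{(-1)^l}{l}\sum_{i_1+\cdots+i_l=m}\ \prod_{j=1}^l\bigl(a_{i_j}-c_{i_j}+1\bigr).
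\]
\end{corollary}

Now let $b=1$ and $\delta<n$, so that $(v,u)=(0,\delta)$. Then $r=1$ and all $c_i$ vanish. Since $n\nmid q^i\delta$, the number $p$ is the least positive integer with $q^p\delta\bmod n\le\delta$, and $a_i=\lfloor q^i\delta/n\rfloor$ for $i\le p$. The base-$q$ digits of the fraction $\delta/n=\lambda\delta/(q^m-1)$ form the word $V(\lambda\delta)^\infty$. Let $L$ be the prefix of $V(\lambda\delta)$ of length $p$. By \eqref{eq:a},
\begin{equation}\label{eq:digits}
a_i\text{ is the integer written by the first $i$ digits of }L^\infty.
\end{equation}

\begin{corollary}\label{cor:ns}
Let $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, and let $2\le\delta<n$. Let $E_l$ be the number of integer tuples $(i_1,\ldots,i_l,e_1,\ldots,e_l)$ with
\[
i_j\ge1,\qquad i_1+\cdots+i_l=m,\qquad a_{i_j-1}<e_j\le a_{i_j},\qquad\lambda\mid e_1+\cdots+e_l.
\]
Then
\begin{equation}\label{eq:ns}
\dim\C_{(q,n,\delta)}=n+p\,\one[\,p\mid m,\ \lambda\mid a_m\,]+m\sum_{l=1}^m\frac{(-1)^l}{l}E_l.
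\end{equation}
If $k\ge1$ and $\lambda\delta<q^{m-\lfloor m/(k+1)\rfloor}$, then $E_l=0$ for all $l>k$.
\end{corollary}

\begin{proof}
The series of Remark~\ref{rem:log} satisfies
\[
(1-t)M(t)=1+\sum_{i\ge1}t^i\sum_{a_{i-1}<e\le a_i}z^e.
\]
Taking logarithms gives $[P_m]_0=1+m\sum_l(-1)^{l-1}E_l/l$. The first summand cancels the term $r=1$ in Theorem~\ref{thm:minus}, which proves \eqref{eq:ns}. Under the last hypothesis, \eqref{eq:digits} gives $a_i=0$ for $i\le m/(k+1)$. Every $i_j$ in a counted tuple then exceeds $m/(k+1)$, so $l\le k$.
\end{proof}

\begin{remark}
Since $m-\lfloor m/3\rfloor=\lfloor(2m-1)/3\rfloor+1$, the case $k=2$ is the range of \cite{ZSH1,ZSH2} without its last point. For an example beyond that range, take $q=2$, $m=8$, $\lambda=1$ and $\delta=87$. Then $L=01010111$ and $p=8$. The differences $a_i-a_{i-1}$ are $0,1,1,3,5,11,22,44$, so $(E_1,E_2,E_3,E_4)=(44,41,12,1)$. The dimension is $255+8-352+164-32+2=45$.
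\end{remark}

\section{The dimension of $\C_{(q,n,\delta,b)}$ for $n=(q^m+1)/\lambda$}\label{sec:plus}
Theorem~\ref{thm:minus} applies to these lengths with $2m$ in place of $m$, but the divisor then becomes $\lambda(q^m-1)$. The choice $\varepsilon=-1$ keeps it equal to $\lambda$. If the set $\Omega$ in \eqref{eq:dimK} is empty, the dimension is $0$, so we assume that it is not.

\begin{theorem}\label{thm:plus}
Let $n=(q^m+1)/\lambda$, where $\lambda$ is any divisor of $q^m+1$. Let $b\in\Z$ and $2\le\delta\le n$. Let $H=(v,u)$ be the gap of $\Omega=\Z\setminus((I\cup-I)+n\Z)$ that contains $I=[b,b+\delta-2]$.
\begin{itemize}
\item If $n\mid u+v$, define $P_m$ from the data of $(v,u)$. Then
\[
\dim\C_{(q,n,\delta,b)}=n-[P_m]_{-(u+v)/n}.
\]
\item If $n\nmid u+v$, put
\[
g_i(z)=\sum_{\psi^i(v)-v\le en\le\phi^i(u)-u}z^e,\qquad
h_i(z)=\sum_{\psi^i(v)+u\le en\le\phi^i(u)+v}z^e,\qquad
f_i=\begin{pmatrix}g_i(z)&h_i(z)\\h_i(z^{-1})&g_i(z^{-1})\end{pmatrix},
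\]
where the sums run over integers $e$. Then
\[
\dim\C_{(q,n,\delta,b)}=n-\bigl[(P_m)_{12}+(P_m)_{21}\bigr]_0.
\]
For $\lambda=1$ this equals $n-P_m\{g+h\}+P_m\{g-h\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Every gap contains a translate of $I$ or of $-I$ by a multiple of $n$. So every gap is such a translate of $H$ or of $-H=(-u,-v)$. Recall that $\kappa=0$.

\textbf{Case 1.} If $n\mid u+v$, then $s=1$ and $-H=H-(u+v)$. The formula follows from \eqref{eq:dimK}, Corollary~\ref{cor:matrix} and Lemma~\ref{lem:one}.

\textbf{Case 2.} If $n\nmid u+v$, then $s=2$, and we take $H_1=H$ and $H_2=-H$. Thus $1^*=2$, $2^*=1$ and $e(1)=e(2)=0$. The ranges of summation in $g_i$ and $h_i$ express the inclusions $H+en\subseteq H^{[i]}$ and $-H+en\subseteq H^{[i]}$. This gives the first row of the matrix in Corollary~\ref{cor:matrix}. The second row follows from $(-H)^{[i]}=-H^{[i]}$, and the corollary yields the formula.

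If $\lambda=1$, then $(1,\pm1)^{\mathsf T}$ is an eigenvector of $f_i$ with eigenvalue $g_i\pm h_i$. By \eqref{eq:rec} it is an eigenvector of $P_m$ with eigenvalue $P_m\{g\pm h\}$. Each off-diagonal entry of $P_m$ is therefore $\frac12(P_m\{g+h\}-P_m\{g-h\})$.
\end{proof}

Table~\ref{tab:ex} shows some instances of Theorems~\ref{thm:minus} and~\ref{thm:plus} that are small enough to check by listing the cosets. Its last row agrees with \cite[Example 24]{Wang}.

\begin{table}[h]
\centering
\caption{Examples of the formula $\dim=n+\kappa-[P_m]_0$}\label{tab:ex}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$q$ & $n$ & $b$ & $\delta$ & $f_1(1),\ldots,f_m(1)$ & $\kappa$ & $[P_m]_0$ & $\dim$\\ \hline
2 & $63=2^6-1$ & 5 & 8 & $1,1,2,3,7,13$ & 1 & 34 & 30\\ \hline
2 & $63=2^6-1$ & 19 & 8 & $0,1,2,2,5,10$ & 6 & 38 & 31\\ \hline
3 & $13=(3^3-1)/2$ & 1 & 3 & $1,3,7$ & 1 & 7 & 7\\ \hline
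2 & $21=(2^6-1)/3$ & 1 & 5 & $1,1,2,4,8,16$ & 7 & 16 & 12\\ \hline
2 & $17=2^4+1$ & 0 & 4 & $1,1,3,5$ & 0 & 9 & 8\\ \hline
4 & $65=4^3+1$ & 0 & 23 & $3,11,43$ & 0 & 57 & 8\\ \hline
\end{tabular}
\end{table}

\section{The Bose distance of $\C_{(q,n,\delta,b)}$}\label{sec:bose}
We begin with a statement that covers all BCH codes.

\begin{theorem}\label{thm:poly}
Let $n=(q^m\pm1)/\lambda$, $0\le b<n$ and $2\le\delta\le n$. The Bose distance of $\C_{(q,n,\delta,b)}$ is the largest $\delta'\in[\delta,n]$ with $\dim\C_{(q,n,\delta',b)}=\dim\C_{(q,n,\delta,b)}$. The dimension and the Bose distance can be computed with $O(m^2)$ and $O(m^3\log q)$ operations in $\mathcal R$, respectively, and in time polynomial in $\lambda$, $m$ and $\log q$.
\end{theorem}

\begin{proof}
For fixed $b$ the codes decrease as the designed distance grows, so two of them coincide exactly when their dimensions agree. Bisection therefore finds $d_B$ from $O(\log n)$ dimensions. By Theorems~\ref{thm:minus} and~\ref{thm:plus}, each dimension needs one run of \eqref{eq:rec} with matrices of size at most $2$. This takes $O(m^2)$ additions, multiplications and substitutions in $\mathcal R$.

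It remains to bound the integers involved. Each value of $\phi$ or $\psi$ takes a bounded number of divisions by $n$ and differs from $qx$ by less than $n$. So $H^{[i]}$ has length less than $3q^in$ for every gap $H$. An entry of $f_i$ is thus a sum of at most $3q^i$ consecutive powers of $z$, and its $\lambda$ coefficients are found by division with remainder. By \eqref{eq:expand}, the coefficients in $P_j$ are integers of absolute value at most $j(12q)^j$. They have $O(m\log q)$ bits for $j\le m$.
\end{proof}

For narrow-sense codes with $\lambda\mid q-1$, the Bose distance can be read from the digits of $\lambda\delta$. We keep $p$, $L$ and $a_i$ from \eqref{eq:digits}, and write $\nu(y)$ for the largest $j$ with $q^j\mid y$. The next theorem adapts the classical successor rule for necklaces \cite{FM,CRSSM} to the condition of divisibility by $\lambda$. For $\lambda=1$ it is that rule in arithmetic form.

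\begin{theorem}\label{thm:bose}
Let $n=(q^m-1)/\lambda$ with $\lambda\mid q-1$, and let $2\le\delta<(q-\lambda)q^{m-1}/\lambda$.
\begin{itemize}
\item If $p\mid m$ and $\lambda\mid a_m$, then $d_B(\C_{(q,n,\delta)})=a_m/\lambda$.
\item Otherwise put $x_0=a_m$, and let $y_j$ denote the least multiple of $q$ greater than $x_j$. As long as $[x_j+1,y_j-1]$ contains no multiple of $\lambda$, put $x_{j+1}=y_j+a_{\nu(y_j)}$. This process stops at an index $j<p$, and then
\[
d_B(\C_{(q,n,\delta)})=\lfloor x_j/\lambda\rfloor+1.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $D=\lambda\,d_B(\C_{(q,n,\delta)})$. By Section~\ref{sec:pre}, $D$ is the least multiple of $\lambda$ in $[\lambda\delta,q^m-1]$ for which $V(D)$ is a necklace. Every block of at most $m$ consecutive digits of $V(D)^\infty$ is a prefix of a rotation of $V(D)$. So it is at least the prefix of $V(D)$ of the same length. Cutting $V(D)^\infty$ into blocks of equal length gives the following fact.
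\begin{itemize}
\item[($*$)] If $|X|\le m$ and the prefix of $V(D)$ of length $|X|$ is at least $X$, then $V(D)$ is at least the prefix of $X^\infty$ of length $m$.
\end{itemize}

We first show that $L$ is a Lyndon word and that $\lambda\delta\le a_m\le D$. Let $\omega_i$ be the word $V(\lambda\delta)^\infty$ with its first $i$ digits removed. The definition of $p$ gives $\omega_p\le\omega_0<\omega_i$ for $0<i<p$. For such an $i$, let $X$ and $Y$ be the prefix and the suffix of $L$ of length $p-i$. Then
\[
X\omega_{p-i}=\omega_0<\omega_i=Y\omega_p<Y\omega_{p-i},
\]
so $X<Y$. Hence every nontrivial rotation of $L$ is larger than $L$. Next, $\omega_0=L\omega_p\le L\omega_0$, and iterating gives $\omega_0\le L^\infty$. Thus $\lambda\delta\le a_m$. Finally, ($*$) with $X=L$ gives $a_m\le D$.

If $p\mid m$ and $\lambda\mid a_m$, then $D=a_m$ by Lemma~\ref{lem:words}(i). Otherwise the same lemma gives $D>a_m$. In that case $p<m$, because $p=m$ would imply $a_m=\lambda\delta$. We prove by induction that every $x_j$ produced by the process satisfies $x_j<D$ and has the following two properties.
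\begin{itemize}
\item[(a)] $V(x_j)$ is a prefix of $L_j^\infty$ for a Lyndon word $L_j$ that begins with $L$.
\item[(b)] $V(x_j)$ ends with the first $s_j$ digits of $L$, where $1\le s_j\le\min\{p-j,\,m-|L_j|\}$.
\end{itemize}
For $j=0$ take $L_0=L$ and the integer $s_0\in[1,p]$ congruent to $m$ modulo $p$. Assume the claim for $j$.

\textbf{Case 1.} Suppose that $[x_j+1,y_j-1]$ contains a multiple of $\lambda$. The words of the integers in this interval arise by increasing the last digit of $V(x_j)$. They are Lyndon words by Lemma~\ref{lem:words}(ii). Hence $D$ is the least multiple of $\lambda$ greater than $x_j$, as stated.

\textbf{Case 2.} Suppose that it contains none. Then $D\ge y_j$. By the hypothesis on $\delta$, the first digit of $L$ is at most $q-1-\lambda$. If $s_j=1$, the interval would contain at least $\lambda$ integers. So $s_j\ge2$.

By (b), the digit of $V(x_j)$ in position $m-s_j+1\le m-1$ is less than $q-1$. The carry that produces $y_j$ therefore goes no further left than this position. Consequently $s_{j+1}:=\nu(y_j)$ lies in $[1,s_j-1]$, and $V(y_j)$ is a word $L_{j+1}$ followed by $s_{j+1}$ zeros. Here $L_{j+1}$ is the prefix of $V(x_j)$ of length $m-s_{j+1}>|L_j|$ with its last digit increased by one. It begins with $L$, and it is a Lyndon word by Lemma~\ref{lem:words}(ii).

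Since $s_{j+1}<p<|L_{j+1}|$, the prefix of $L_{j+1}^\infty$ of length $m$ is $V(y_j+a_{s_{j+1}})=V(x_{j+1})$. This proves (a) and (b) for $j+1$. By ($*$) we have $D\ge x_{j+1}$. As $m/2<|L_{j+1}|<m$, Lemma~\ref{lem:words}(i) shows that $V(x_{j+1})$ is not a necklace, so $D>x_{j+1}$.

This completes the induction. Property (b) forces $j<p$, so Case 1 is reached.
\end{proof}

For $\lambda=1$ the remaining designed distances $\delta\ge(q-1)q^{m-1}$ have $d_B=n$, because a necklace that starts with $q-1$ is constant. For an example outside the range of \cite{ZSH2}, take $q=3$, $m=6$, $\lambda=2$ and $\delta=77$. Then $V(154)=012201$, $L=0112$, $x_0=154$ and $x_1=156$, so $d_B=79$. Corollary~\ref{cor:ns} gives $(E_1,E_2,E_3)=(52,20,0)$, and the dimension is $364-312+60=112$.

\section{Dimension of $\C_{(q,n,2\delta,1-\delta)}$ with $n=q^m\pm1$}\label{sec:ex}
To illustrate the results, let $n=q^m-\varepsilon$ and $2\le\delta\le n/2$, and consider the code with the consecutive zeros $\beta^{1-\delta},\ldots,\beta^{\delta-1}$. For $\varepsilon=1$ these are the reversible BCH codes studied in \cite{LLDL}. For $\varepsilon=-1$ the zeros are those of $\C_{(q,n,\delta)}$ together with $\beta^0$, so
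\[
\dim\C_{(q,q^m+1,\delta)}=\dim\C_{(q,q^m+1,2\delta,1-\delta)}+1.
\]
A narrow-sense antiprimitive code with $\delta>n/2$ has dimension $1$. The next corollary therefore settles all narrow-sense antiprimitive codes.

\begin{corollary}\label{cor:sym}
Take $p$ and $a_i$ from the data of $(-\delta,\delta)$, and put $w_i=a_i-a_{i-1}$. Then
\[
\dim\C_{(q,n,2\delta,1-\delta)}=n-1+(1+\varepsilon)\,p\,\one[p\mid m]+m\sum_{l=1}^m\frac{(-2)^l}{l}\sum_{i_1+\cdots+i_l=m}w_{i_1}\cdots w_{i_l}.
\]
\end{corollary}

\begin{proof}
For $v=-u$, the definitions \eqref{eq:pr}--\eqref{eq:f} give $r=p$, $c_i=-a_i$ and $f_i=2a_i+1$. Theorem~\ref{thm:minus} and the first part of Theorem~\ref{thm:plus} then read
\begin{equation}\label{eq:sym}
\dim\C_{(q,n,2\delta,1-\delta)}=n+(1+\varepsilon)\,p\,\one[p\mid m]-P_m.
\end{equation}
Since $(1-t)M(t)=1+2\sum_{i\ge1}w_it^i$, the result follows from Remark~\ref{rem:log}.
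\end{proof}

When $\delta$ is a power of $q$, we obtain an analogue of Mann's formula \cite{Mann}.

\begin{corollary}\label{cor:mann}
Let $\delta=q^{m-k}$ with $2\le k<m$. Let $S_m$ be the sum of the $m$-th powers of the complex roots, with multiplicity, of $x^{k+1}-qx^k+x+q-2$. Then
\[
\dim\C_{(q,q^m-1,2\delta,1-\delta)}=S_m-2+k\,\one[k\mid m],\qquad
\dim\C_{(q,q^m+1,\delta)}=S_m+1-k\,\one[k\mid m].
\]
\end{corollary}

\begin{proof}
We have $\delta<q^i\delta\le n-\delta$ for $0<i<k$, and $q^k\delta=n+\varepsilon$ with $\varepsilon\in[1-\delta,\delta]$. Hence $p=k$, $a_i=0$ for $i<k$, and $a_k=1$. By \eqref{eq:a}, $\sum_ia_it^i=t^k/((1-t^k)(1-qt))$. Therefore
\[
M(t)=\frac1{1-t}+\frac{2t^k}{(1-t^k)(1-qt)}=\frac{1-qt+t^k+(q-2)t^{k+1}}{(1-t)(1-t^k)(1-qt)}.
\]
Remark~\ref{rem:log} gives $P_m=1+k\,\one[k\mid m]+q^m-S_m$. Substitute this into \eqref{eq:sym}, and add $1$ for the narrow-sense code when $\varepsilon=-1$.
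\end{proof}

\section{Conclusion}\label{sec:end}
We have obtained the following results.
\begin{itemize}
\item Theorem~\ref{thm:main} counts the residues whose cyclotomic cosets avoid a union of intervals, using only the rounded orbits of the end points.
\item Theorems~\ref{thm:minus} and~\ref{thm:plus} give the dimension of $\C_{(q,n,\delta,b)}$ for all $\delta$, all $b$ and all $n=(q^m\pm1)/\lambda$.
\item Theorem~\ref{thm:poly} determines the Bose distance of all these codes. Theorem~\ref{thm:bose} gives it explicitly for narrow-sense codes of length $(q^m-1)/\lambda$ with $\lambda\mid q-1$ and $\lambda\delta<(q-\lambda)q^{m-1}$.
\end{itemize}
Two limitations remain. The dimension formula holds for every length, but it is efficient only when $\lambda$ is small compared with $n$. Outside Theorem~\ref{thm:bose}, the Bose distance comes from bisection and not from a closed expression.

\appendices
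\section{Proof of Assertion \ref{as:1}}\label{app:1}
We include the proof of the Hopf trace formula in this setting. Let $\mathcal V$ be the $\mathbb Q$-vector space whose basis is the set of vertices modulo $N$, and write $\bar\xi$ for the basis element of a vertex $\xi$. Define $\partial:\mathcal E\to\mathcal V$ by $\partial\langle\xi,\eta\rangle=\bar\eta-\bar\xi$. The vertices and edges modulo $N$ form one cycle. So $\ker\partial$ is spanned by the sum of all edges, which equals $\langle\xi,\xi+N\rangle$ for every $\xi$. The image $\partial\mathcal E$ consists of the vectors with coordinate sum $0$.

Let $\theta$ have degree $d$, and let $\theta_0$ be the linear map $\bar\xi\mapsto\overline{\theta\xi}$ on $\mathcal V$. By \eqref{eq:push}, $\partial\theta_*=\theta_0\partial$, and $\theta_*$ acts on $\ker\partial$ as multiplication by $d$. The map $\theta_0$ preserves coordinate sums, so it acts as the identity on the line $\mathcal V/\partial\mathcal E$. Comparing traces on $\mathcal E/\ker\partial\cong\partial\mathcal E$ gives
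\[
\tr\theta_*-d=\tr\theta_0-1.
\]
Take $\theta=\varepsilon F^m$. Then $d=\varepsilon q^m$, $\theta_*=\varepsilon RA^m$ and $\tr\theta_0=\Phi$. Hence $\tr(RA^m)=q^m-\varepsilon+\varepsilon\Phi$. This equals $N+\Phi$, since $\Phi=0$ when $\varepsilon=-1$.\qed

\section{Proof of Assertion \ref{as:2}}\label{app:2}
We interpret $T_y$ and $U_y$ as $0$ when the edge in question does not exist. We have $AT_x=\langle\phi(x)^-,\psi(x)^+\rangle$. By Observation~\ref{ob:round}, this is $T_{qx}$ if $qx\in\Omega$, and the negative of a gap edge otherwise. Thus
\begin{equation}\label{eq:BT}
BT_x=T_{qx}\qquad(x\in\Omega).
\end{equation}
Next, $AU_x=\langle\psi(x)^+,\phi(x+1)^-\rangle$, where $\psi(x)\le qx$ and $\phi(x+1)\ge qx+q$. Every existing $U_y$ with $qx\le y<qx+q$ lies between these two vertices. If $U_y$ exists and $y<qx$, then $y+1\le\psi(x)$. If $U_y$ exists and $y\ge qx+q$, then $y\ge\phi(x+1)$. So no other unit edge lies between them, and
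\begin{equation}\label{eq:BU}
BU_x=\sum_{d=0}^{q-1}U_{qx+d}+(\text{a sum of point edges})\qquad(x,x+1\in\Omega).
\end{equation}

We now add up the diagonal entries of $RB^m$. Those at gap edges vanish, because $\Pi B=0$. Since $q^mx\equiv\varepsilon x\pmod N$, equation \eqref{eq:BT} shows that the entry at $T_x$ is $1$ if $C_x\subseteq\Omega$ and $0$ otherwise. As $x$ runs modulo $N=\lambda n$, the point edges contribute $\lambda K(\Omega)$.

By \eqref{eq:BT} and \eqref{eq:BU}, the entry at $U_x$ counts the tuples $(d_1,\ldots,d_m)\in[0,q-1]^m$ with the following property: for $x_0=x$ and $x_i=qx_{i-1}+d_i$, all the edges $U_{x_i}$ exist and $RU_{x_m}=U_x$ in $\mathcal E$. Put $\Delta=\sum_id_iq^{m-i}\in[0,q^m-1]$, so that $x_m\equiv\varepsilon x+\Delta\pmod N$.

\textbf{Case 1.} Let $\varepsilon=-1$. Then $RU_y=U_{-y-1}$, so we need $\Delta\equiv-1\pmod{q^m+1}$. This is impossible. The unit edges contribute $0=\Phi-\lambda\kappa$.

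\textbf{Case 2.} Let $\varepsilon=1$. Then we need $\Delta=0$ or $\Delta=q^m-1$.

If $\Delta=0$, then $x_i=q^ix$. The condition is that every $q^ix$ lies in $\Omega$ and is not a left end. By Observation~\ref{ob:round}, this holds exactly when $x\in\Omega$ and the $\psi$-orbit of $x$ contains no left end. Such an $x$ satisfies $\psi^m(x)=q^mx\equiv x\pmod N$. The other solutions of $\psi^m(x)\equiv x\pmod N$ form $\lambda\kappa_\psi$ classes modulo $N$. So $\Delta=0$ contributes the number of vertices $x^+$ fixed by $F^m$ modulo $N$, minus $\lambda\kappa_\psi$.

If $\Delta=q^m-1$, then $x_i+1=q^iy$ with $y=x+1$. The condition is that every $q^iy$ lies in $\Omega$ and is not a right end. The same reasoning with $\phi$ shows that this contributes the number of vertices $y^-$ fixed by $F^m$ modulo $N$, minus $\lambda\kappa_\phi$.

In total the unit edges again contribute $\Phi-\lambda\kappa$.\qed

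\section{Proof of Assertion \ref{as:3}}\label{app:3}
Expand $B^m=(A-\Pi A)^m$, numbering the factors from the right. Choosing $-\Pi A$ in the positions $t_1<\cdots<t_l$, with $l\ge1$, gives the term
\[
(-1)^lA^{m-t_l}\,\Pi A^{t_l-t_{l-1}}\cdots\Pi A^{t_2-t_1}\,\Pi A^{t_1}.
\]
Put $i_j=t_{j+1}-t_j$ for $j<l$, and $i_l=m-t_l+t_1$. These are positive integers with sum $m$. Each such tuple arises from exactly $i_l$ choices of positions, one for each $t_1\in[1,i_l]$. The trace is cyclic, $\Pi^2=\Pi$, and $R$ commutes with $A$ and $\Pi$. Therefore
\[
\tr(RB^m)-\tr(RA^m)=\sum_{l=1}^m(-1)^l\sum_{i_1+\cdots+i_l=m}i_l\,\tr\bigl(R\,\Pi A^{i_l}\cdots\Pi A^{i_1}\Pi\bigr).
\]

By \eqref{eq:push}, $A^i$ sends the edge of a gap $G=(v,u)$ to $\langle\psi^i(v)^+,\phi^i(u)^-\rangle$. So $\Pi A^i$ sends it to the sum of the edges of all gaps contained in $G^{[i]}$. The last trace is thus the number of sequences satisfying \eqref{eq:chain} in which $G_0$ runs over the gaps $H_\rho+kn$ with $1\le\rho\le s$ and $0\le k<\lambda$.

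Translate $G_0$ by $n$ and each later $G_j$ by $q^{i_1+\cdots+i_j}n$. This preserves the inclusions in \eqref{eq:chain} by Observation~\ref{ob:shift}. It also preserves the last condition, because $(q^m-\varepsilon)n\in N\Z$. Hence every $k$ gives the same number of sequences, and the trace equals $\lambda W(i_1,\ldots,i_l)$.\qed

\begin{thebibliography}{99}
\bibitem{H} A. Hocquenghem, ``Codes correcteurs d'erreurs,'' \emph{Chiffres}, vol.~2, 1959.
\bibitem{BR} R. C. Bose and D. K. Ray-Chaudhuri, ``On a class of error correcting binary group codes,'' \emph{Inf. Control}, vol.~3, 1960.
\bibitem{GZ} D. Gorenstein and N. Zierler, ``A class of error-correcting codes in $p^m$ symbols,'' \emph{J. Soc. Ind. Appl. Math.}, vol.~9, 1961.
\bibitem{ZYZYX} R. Zheng, Y. Yang, Y. Zhang, H. Yan, and M. Xiong, ``Counterexamples to Charpin's conjecture on BCH codes,'' arXiv:2607.28741, 2026.
\bibitem{DL} C. Ding and C. Li, ``BCH cyclic codes,'' \emph{Discrete Math.}, vol.~347, 2024.
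\bibitem{Mann} H. B. Mann, ``On the number of information symbols in Bose--Chaudhuri codes,'' \emph{Inf. Control}, vol.~5, 1962.
\bibitem{Ber} E. R. Berlekamp, ``The enumeration of information symbols in BCH codes,'' \emph{Bell Syst. Tech. J.}, vol.~46, 1967.
\bibitem{KRR} T. Kociumaka, J. Radoszewski, and W. Rytter, ``Efficient ranking of Lyndon words and decoding lexicographically minimal de Bruijn sequence,'' \emph{SIAM J. Discrete Math.}, vol.~30, 2016.
\bibitem{KKS} S. Kopparty, M. Kumar, and M. Saks, ``Efficient indexing of necklaces and irreducible polynomials over finite fields,'' \emph{Theory Comput.}, vol.~12, 2016.
\bibitem{LDL} H. Liu, C. Ding, and C. Li, ``Dimensions of three types of BCH codes over $\mathrm{GF}(q)$,'' \emph{Discrete Math.}, vol.~340, 2017.
\bibitem{ZSH1} R. Zheng, N.-S. Sze, and Z. Huang, ``The dimension and Bose distance of certain primitive BCH codes,'' arXiv:2503.01118, 2025.
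\bibitem{ZZWY} X. Zheng, D. Zheng, X. Wang, and M. Yuan, ``A structural characterization of cyclotomic cosets with applications to affine-invariant codes and BCH codes,'' arXiv:2603.29150, 2026.
\bibitem{Zheng} R. Zheng, ``Exact minimum distances of primitive narrow-sense BCH codes: at and beyond the Bose distance,'' arXiv:2611.33613, 2026.
\bibitem{LLDL} S. Li, C. Li, C. Ding, and H. Liu, ``Two families of LCD BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{LDXG} S. Li, C. Ding, M. Xiong, and G. Ge, ``Narrow-sense BCH codes over $\mathrm{GF}(q)$ with length $n=\frac{q^m-1}{q-1}$,'' arXiv:1603.07009, 2016.
\bibitem{ZSK} S. Zhu, Z. Sun, and X. Kai, ``A class of narrow-sense BCH codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{ZSH2} R. Zheng, N.-S. Sze, and Z. Huang, ``The dimension and Bose distance of some BCH codes of length $\frac{q^m-1}{\lambda}$,'' arXiv:2510.02020, 2025.
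\bibitem{Wang} X. Wang, ``BCH codes over $\mathrm{GF}(q)$ with length $q^m+1$,'' arXiv:2106.11607, 2021.
\bibitem{MT} J. Milnor and W. Thurston, ``On iterated maps of the interval,'' in \emph{Dynamical Systems}, Lecture Notes in Math., vol.~1342, Springer, 1988.
\bibitem{BaRu} V. Baladi and D. Ruelle, ``An extension of the theorem of Milnor and Thurston on the zeta functions of interval maps,'' \emph{Ergodic Theory Dynam. Systems}, vol.~14, 1994.
\bibitem{RS} J. L. Rocha and J. Sousa Ramos, ``Weighted kneading theory of unidimensional maps with holes,'' arXiv:math/0302354, 2003.
\bibitem{AHS} J. F. Alves, R. Hric, and J. Sousa Ramos, ``Topological entropy, homological growth and zeta functions on graphs,'' arXiv:math/0405394, 2004.
\bibitem{Duval} J.-P. Duval, ``Factorizing words over an ordered alphabet,'' \emph{J. Algorithms}, vol.~4, 1983.
\bibitem{CRSSM} K. Cattell, F. Ruskey, J. Sawada, M. Serra, and C. R. Miers, ``Fast algorithms to generate necklaces, unlabeled necklaces, and irreducible polynomials over $\mathrm{GF}(2)$,'' \emph{J. Algorithms}, vol.~37, 2000.
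\bibitem{FM} H. Fredricksen and J. Maiorana, ``Necklaces of beads in $k$ colors and $k$-ary de Bruijn sequences,'' \emph{Discrete Math.}, vol.~23, 1978.
\end{thebibliography}
\end{document}
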